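\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{ctr}{}[section]
\newtheorem{theorem}[ctr]{Theorem}
\newtheorem{lemma}[ctr]{Lemma}
\newtheorem{corollary}[ctr]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[ctr]{Remark}
\newtheorem{question}[ctr]{Question}

\DeclareMathOperator{\wcop}{wCop}
\DeclareMathOperator{\scop}{sCop}
\newcommand{\M}{\mathcal M}

\title{On strong cop numbers of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
The strong cop number is a quasi-isometry invariant which equals $1$ precisely for hyperbolic graphs. We construct a finitely presented group whose strong cop number is finite but larger than $1$. Thus the dichotomy known for weak cop numbers of transitive graphs fails for strong cop numbers even among finitely presented groups, which answers a question of Lee, Martínez-Pedroza, and Rodríguez-Quinche. In contrast, we show that every graph satisfying a polynomial isoperimetric inequality has strong cop number $1$ or $\infty$.
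\end{abstract}

\section{Introduction}

In the game of Cops and Robber, one player moves $k$ cops along the edges of a graph and tries to catch a robber moved by the other player. Both players see the whole position at all times. The least $k$ for which the cops can force a win has been studied under many sets of rules, see \cite{BN}.

We consider the rules for infinite graphs due to Lee, Martínez-Pedroza, and Rodríguez-Quinche \cite{LMR}. After the cops and then the robber have taken up their positions, the two sides alternate: each cop travels a distance of at most $s_c$, and then the robber runs along a path of length at most $s_r$. He is caught as soon as he is within distance $\rho$ of a cop, even in the middle of a move. He wins if he is never caught and returns infinitely often to the ball of radius $R$ about a fixed vertex. The cops pick $s_c$ and $\rho$, the robber picks $s_r$ and $R$, and the order of these choices matters:
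\begin{itemize}
\item the order $s_c,\rho,s_r,R$ gives the \emph{weak game};
\item the order $s_c,s_r,\rho,R$ gives the \emph{strong game}.
\end{itemize}
The numbers of cops needed to win these games on a graph $G$ are written $\wcop(G)$ and $\scop(G)$. Both are quasi-isometry invariants \cite{LMR}, so they are defined for finitely generated groups. A graph has strong cop number $1$ if and only if it is hyperbolic \cite{AK,EGG,LMR}. The central question about these invariants was raised in \cite{LMR} and repeated in \cite{AK,EGG,Leh}.

\begin{question}\label{qu:main}
Is there a finitely generated group, or at least a connected vertex transitive graph, whose weak or strong cop number lies strictly between $1$ and $\infty$?
\end{question}

For the weak cop number there is none. Esperet, Gahlawat, and Giocanti \cite{EGG} proved this for finitely presented groups, and Lehner \cite{Leh} for all vertex transitive graphs. Computations of strong cop numbers pointed the same way. The value is $\infty$ for $\mathbb Z^2$ \cite{AK,EGG}, and Appenzeller and Klinge \cite{AK} showed that it is $\infty$ for lamplighter groups, solvable Baumslag--Solitar groups, branch groups, and non-hyperbolic CAT(0) groups.

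We show that, nevertheless, there is a \emph{finitely presented} group $\Gamma$ with $1<\scop(\Gamma)<\infty$. Finite presentability is the main obstacle. It forces a non-hyperbolic group to have fat triangles at every scale, all filled by cells of bounded size, and the robber can try to use these fillings as he would use a grid. Our second theorem shows that he succeeds whenever the fillings have polynomial area. So Question~\ref{qu:main} has a negative answer for all groups with polynomial Dehn function.

The construction uses the fixed-point method of Durand, Romashchenko, and Shen \cite{DRS} and graphical small cancellation theory \cite{Oll,Gru}. Its fat triangles resemble those in the double of a hyperbolic group along a distorted subgroup, compare \cite{Mit}. Guarding a subgraph by following a shadow of the robber goes back to \cite{AF}, and shadows which lag behind a projection appear in \cite{EGG}. The proof of the second theorem combines an extremal argument in the spirit of \cite{Gro} with the havens of \cite{Leh} and the grouping of rounds used in \cite{AK}.

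\section{Notation}

All graphs on which we play are connected and locally finite, and $d$ denotes the graph metric. A walk is \emph{reduced} if it never immediately retraces an edge. A map of graphs is an \emph{immersion} if it preserves reduced walks.

Let $\Omega$ be a connected subgraph of $G$. An \emph{excursion} from $\Omega$ is a walk with both ends in $\Omega$, but with no inner vertex and no edge in $\Omega$. For $K>1$ we call $\Omega$ \emph{$K$-isolated} if the ends of every excursion of length $l$ are at distance at most $l/K$ in $\Omega$. Such a subgraph is \emph{convex}: it contains all geodesics between its vertices. Isolation is transitive. That is, if $\Omega$ is $K$-isolated in $\Omega'$ and $\Omega'$ is $K$-isolated in $G$, then $\Omega$ is $K$-isolated in $G$, as one sees by replacing excursions from $\Omega'$ by geodesics.

A family of connected subgraphs is \emph{staged} if it is partitioned into stages $0,1,2,\dots$ such that stage $0$ has a single member and every other member meets a member of an earlier stage.

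The \emph{exact game} is the game with $s_c=1$, $s_r=L$, and $\rho=0$. We divide each round into $L$ steps. Thus the robber is a sequence $r(0),r(1),\dots$ of vertices in which consecutive terms are equal or adjacent, and at each time $t$ divisible by $L$ the cops move, knowing $r(t)$. Cops \emph{keep the robber out} of a set if their strategy catches him as soon as he is in this set. A single cop who does so \emph{guards} the set.

\section{Results}

\begin{theorem}\label{thm:main}
There is a finitely presented group $\Gamma$ with $2\le\scop(\Gamma)\le 10$.
\end{theorem}

We construct finite $2$-complexes $K_m$ such that the relations of $K_{m+1}$, suitably spelled out, are consequences of those of $K_m$. The group is $\pi_1(K_m)$ for one large $m$. The $1$-skeleton $X_m$ of the universal cover of $K_m$ is exhausted by $m$-isolated subgraphs, which the cops guard one after another. This may lead them into a copy of $X_{m+1}$, where they start again without needing further cops. The proof occupies Sections \ref{sec:shadow} to \ref{sec:strategy}.

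\subsection{Shadows}\label{sec:shadow}

\begin{lemma}\label{lem:shadow}
Let $\Omega$ be $32L$-isolated. Every robber $r$ in the exact game has a \emph{shadow}, that is, a robber $r'$ in $\Omega$ such that $r'(t)$ depends only on $r(0),\dots,r(t)$ and
\begin{enumerate}
\item $d(r'(t),r(t))\le 2d(r(t),\Omega)$, so in particular $r'(t)=r(t)$ if $r(t)\in\Omega$;
\item $r'$ moves at time $t$ only if $2L$ divides $t$ or both $r(t-1)$ and $r(t)$ lie in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q(t)$ be a vertex of $\Omega$ nearest to $r(t)$. We must define $r'$ while $r$ is outside $\Omega$. Let $t_0$ be the last time at which $r$ was in $\Omega$, or the starting time, and let $r'(t_0)=q(t_0)$. Let $t_1$ be the next multiple of $2L$. At time $t_i$ with $i\ge1$ the shadow is at $q(t_{i-1})$. It then follows a geodesic to $q(t_i)$, moving once every $2L$ steps. Let $t_{i+1}$ be the time of arrival, or $t_i+2L$ if no move is needed.

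Suppose that the robber next enters $\Omega$ at time $T$ in the vertex $a$, and put $u_i=T-t_i$. Isolation gives $d(q(t),a)\le (T-t)/16L$ for $t_0\le t\le T$. Hence
\[t_{i+1}-t_i\le\max\{2L,\ u_{i-1}/4\}\qquad(i\ge1).\]
By induction, $u_{i+1}\ge u_i/2$ as long as $u_i\ge4L$. Take the first $i$ with $u_i<4L$. Either $i=0$, or $u_i>0$ and $u_{i-1}<8L$. Since $q(t)=a$ whenever $T-t<16L$, the shadow is at $a$ from time $t_i$ until time $T$. So the two parts of the definition fit together. For the first assertion, note that if the robber walks straight to $q(t)$, then the shadow gets there within $d(r(t),\Omega)$ steps.
\end{proof}

The cops can play against the shadow as against any robber. We use three consequences.
\begin{itemize}
\item[(S1)] A cop who catches the shadow guards $\Omega$ from then on, by moving with it.
\item[(S2)] If the shadow moves only at multiples of $2L$, then a spare cop catches it by following its trail. In particular, if the robber is kept out of $\Omega$, then one spare cop can take over this task.
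\item[(S3)] If $\Omega$ is a finite tree, then one cop catches the shadow by walking towards it. If $\Omega$ is finite and has one cycle, then two cops suffice, one of them standing on the cycle.
\end{itemize}

\subsection{Small cancellation}

From now on $m\ge m_1$, where $m_1$ is a sufficiently large constant, and
\[p=4m,\quad N=2m^3,\quad J=m^5,\quad \mu=m^{10},\quad h=m^{12},\quad I_m=\lceil1.01^m\rceil .\]

A \emph{cell structure} on a connected graph $V$ is a family of connected subgraphs of girth at least $N$, called \emph{cells}, such that no path of length more than $p$ lies in two cells, and coning off all cells makes $V$ simply connected. An immersion of a connected graph $\Omega$ into $V$ is \emph{$s$-closed} if every reduced walk of length more than $s$ in $\Omega$ which maps into a cell lies in a subgraph of $\Omega$ which maps isomorphically onto that cell. We apply this term to subgraphs via their inclusions. Cells and edges are $p$-closed.

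\begin{lemma}\label{lem:sc}
Let $p\le s\le16p$. Every $s$-closed immersion is injective and has $2m$-isolated image. The intersection of two $s$-closed subgraphs is connected or empty.
\end{lemma}
\begin{proof}
Consider a closed walk in $V$ made of $k\ge2$ subwalks. Each of them is the image of a walk under a given $s$-closed immersion, except possibly for one fixed reduced walk $\gamma$. Take a van Kampen diagram whose faces are closed walks in cells. Choose the diagram, and the subwalks other than $\gamma$ subject to keeping their ends in the immersed graphs, to minimise first the number $n$ of faces and then the number of edges.

Cut the diagram into \emph{arcs} at the $k$ marked points and at all vertices of degree other than $2$. As usual \cite{Oll,Gru}, minimality implies that arcs and faces are reduced, so faces have length at least $N$, and that only marked points can have degree $1$. An arc between faces has length at most $p$, since otherwise we could merge faces. An arc between a face and a subwalk other than $\gamma$ has length at most $s$, since otherwise we could push the subwalk across the face. By Euler's formula there are at most $3n+2k-3$ arcs, so
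\begin{equation}\label{eq:count}
nN\le 2s(3n+2k-3)+|\gamma| .
\end{equation}

Let $k=2$. If $\gamma$ is trivial or absent, then $n=0$ and the diagram is a path. This proves the claims on injectivity and on intersections. Now let $\gamma$ be an excursion with distinct ends from an $s$-closed subgraph $\Omega$, and let $\alpha\subseteq\Omega$ be the other subwalk. The walk $\alpha$ shares no edge with $\gamma$, and by minimality it uses no edge of the diagram twice. So all its edges lie on faces. Thus $n\ge1$ and $|\alpha|\le4ns$, whereas $|\gamma|\ge n(N-8s)\ge 8mns$.
\end{proof}

\begin{lemma}\label{lem:staged}
Let $\Omega$ be the union of a staged family of $p$-closed subgraphs, and assume that every cell meets at most seven stages. Then $\Omega$ is $14p$-closed. Moreover, let $Y$ be a $p$-closed subgraph with a pseudometric. If $Y$ meets at most seven stages, and meets each member in a set of diameter at most $D$, then $Y\cap\Omega$ has diameter at most $14D$.
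\end{lemma}
\begin{proof}
Let $\Omega_i$ be the union of the stages up to $i$, and assume inductively that it is $14p$-closed. Let $P,P'$ be members of stage $i+1$ which meet $Y$. A cell contained in none of $\Omega_i,P,P'$ meets them in trees of diameter at most $14p$, $p$, $p$. Hence $\Omega_i\cup P\cup P'$ is $16p$-closed, and its intersection with $Y$ is connected.

If $Y$ meets $\Omega_i$, then taking $P=P'$ shows that $Y\cap P$ meets $Y\cap\Omega_i$. Otherwise $Y\cap P$ meets $Y\cap P'$. So each stage meeting $Y$ adds at most $2D$ to the diameter. Applying this to the cells not contained in $\Omega_{i+1}$, with $D=p$, completes the induction.
\end{proof}

\subsection{The group}

We now define $K_m$. We write $\Gamma_m=\pi_1(K_m)$, and $X_m$ for the $1$-skeleton of the universal cover. All edges are directed.

\paragraph{Spellings.}
A \emph{spelling $\omega$ of scale $n$} assigns to each edge of $K_m$ a positive word of length $3n$, such that no two words agree in their first $n$ or in their last $n$ letters. The graph $X_m^\omega$ is obtained from $X_m$ by replacing each edge by a directed path reading its word, and identifying equal initial segments of paths which leave the same vertex, as well as equal final segments of paths which enter the same vertex.

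The edges of $K_{m+1}$ will be encoded by strings of $2I_{m+1}$ bits. Cut such a string into $m$ nearly equal parts, repeat this sequence of parts $3N$ times, and tag each term with its index. This defines a spelling $\iota$ of $K_{m+1}$ of scale $Nm$. By a \emph{letter} we mean any possible tagged part. Put $Q=X_{m+1}^\iota$.

Whatever $X_{m+1}$ turns out to be, the labelling of $Q$ is an immersion into the bouquet of letters, and $Q$ has girth at least $N$. Identifications occur only within distance $m$ of the original vertices. Hence a reduced walk of length more than $p$ in $Q$ contains $m$ consecutive letters of one word, and its label determines it up to the action of $\Gamma_{m+1}$.

\paragraph{The procedure.}
Let $\M$ be a deterministic Turing machine, to be chosen later, with a read-only input tape and one work tape. It is run on an input $z\in\{0,1\}^{I_{m+1}}$ with a number $j\in\{1,\dots,\mu\}$ on its work tape. It may reject, or output a \emph{symbol}, meaning a letter, the inverse of a letter, or the empty word. We only admit configurations using at most $I_{m+1}/\sqrt m$ work cells. We add a step counter, bounded by the number of these configurations, so that no run can loop.

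Consider the following procedure, in which $j$ is taken modulo $\mu$. Run $\M$ on $(z,j)$. If it outputs $a$, reset $\M$ and \emph{print} $a$. Run $\M$ on $(z,j)$ again while remembering $a$. If the output is $a$ again, forget $a$ and continue with $j+1$. In all other cases stop.

Let $\Pi$ be the directed graph whose vertices are all states of this procedure, reachable or not, and whose edges are its steps. An edge is described by $o(I_m)$ bits. Each edge may carry a \emph{test} prescribing the value of one bit of $z$, and the printing edges carry their symbol. Let $\Pi_z$ be the subgraph formed by the edges whose test, if any, is passed by $z$. Its out-degrees are at most $1$.

\paragraph{Funnels.}
The \emph{funnel} over a directed graph has rows $0,\dots,h$. Row $i$ is that graph with each edge subdivided into $2N^i$ edges, numbered from $0$. Each vertex of row $i<h$ is joined by a \emph{spoke} to the same point of row $i+1$. Thus an edge with number $j$ in row $i<h$ lies on a cycle, called a \emph{polygon}, which consists of this edge, two spokes, and a \emph{base} of $N$ edges in row $i+1$. The \emph{colour} of this polygon is $(i,j)$ modulo $2$.

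Let $F_z$ be the funnel over $\Pi_z$. The \emph{position} of a vertex, edge, or polygon of $F_z$ is its image in the funnel over $\Pi$.

\paragraph{Labels.}
Let $b$ be the largest number of the form $2\cdot3^k$ with $18b\le I_{m+1}$, and let $\mathbb F$ be the field $\mathbb F_2[x]/(x^b+x^{b/2}+1)$. Read $z$ as a triple $(u,v,y)$. Here $u,v\in\mathbb F$, and $y$ consists of one matrix $y_\kappa\in\mathbb F^{2\times2}$ for each of the four colours $\kappa$, together with the remaining bits.

A spoke between rows $i$ and $i+1$ \emph{hides} the two colours with first entry $i$ modulo $2$. An edge of a row $i>0$ hides the colours of the polygons containing it. We label the edges of $F_z$ as follows.
\begin{itemize}
\item The label of an edge outside rows $0$ and $h$ consists of its position, $u$, $v$, and $y$, with $y_\kappa$ replaced by the pair $(1,u)y_\kappa$, $y_\kappa(1,v)^T$ for each hidden colour $\kappa$.
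\item The label of an even edge of row $h$ consists of its position, $u$, and $y$, with $y_\kappa$ replaced by $(1,u)y_\kappa$ for the hidden colour $\kappa$. For an odd edge we use $v$ and $y_\kappa(1,v)^T$ instead.
\item In row $0$, the first edge over each edge of $\Pi_z$ which prints a non-empty symbol is labelled by that symbol. All other edges of row $0$ are contracted.
\end{itemize}
The \emph{rim} $E$ is obtained from the rows $h$ of all $F_z$ by identifying vertices with the same position and the same $y$, and edges with the same label and the same $y$.

\paragraph{The complex.}
The complex $K_m$ has two main vertices $o$ and $\bar o$. There is a loop at $o$ for each letter, and a loop at each of $o,\bar o$ for each other label. For every vertex of $E$ there is a path of length $J$ from $o$ to $\bar o$, called a \emph{rung}. Each boundary word of a polygon gives one $2$-cell at $o$ and, with its letter deleted, one at $\bar o$. Each edge of $E$ gives a \emph{rectangle}, a $2$-cell bounded by the rungs of its two ends and the two loops carrying its label.

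\begin{lemma}\label{lem:machine}
The machine $\M$ can be chosen so that the following holds for all large $m$. Every $2$-cell of $K_m$ has a \emph{name} in $\{0,1\}^{I_m}$. For $z\in\{0,1\}^{I_m}$, the machine rejects $(z,j)$ if $z$ is not a name. Otherwise it outputs the $j$-th symbol of the $\iota$-spelling of the boundary of the named $2$-cell, or the empty word if there is none. It uses $O(I_m/m)$ work cells.
\end{lemma}
\begin{proof}
The labels of a polygon of colour $\kappa$ do not change if we add a multiple of $\left(\begin{smallmatrix}uv&u\\v&1\end{smallmatrix}\right)$ to $y_\kappa$. So we may make the last entry of $y_\kappa$ zero and omit it. A rectangle does not depend on one of $u,v$, which we omit. Including its type and position, a $2$-cell is therefore described by
\[I_{m+1}-b+o(I_m)\le\tfrac{53}{54}\cdot1.01\,I_m+o(I_m)\le I_m\]
bits. We pad this description to length $I_m$. Edges are described by $2I_m$ bits without any compression.

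To decide whether a string is a name, we check its format, check that the edge of $\Pi$ recorded in the position is a step of the procedure, and check that its test is passed for some value of the omitted field element. The second check concerns a \emph{single step} of $\M$, and is done by comparing the two recorded states using pointers into the input. In the third check, the tested bit is an $\mathbb F_2$-affine function of the omitted element, so it is enough to try $0$ and a basis.

Each bit of a product in $\mathbb F$ is an explicit sum of products of bits. Hence these checks, and the computation of any single bit of a boundary edge, need only space polynomial in $m$. The output takes $O(I_m/m)$ cells. This algorithm reads off $m$ from the length of its input, and uses nothing about $\M$ except its transition table. By Kleene's recursion theorem there is a machine $\M$ which writes down its own table, in constant space, and then runs the algorithm.
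\end{proof}

We fix this machine. The spelled boundaries of the $2$-cells of $K_{m+1}$ have length at most $\mu$. If $z$ names such a $2$-cell, then the true run of the procedure is a cycle in $\Pi_z$ which prints its spelled boundary. There are no other cycles in any $\Pi_z$, since a cycle is directed and passes through the initial states.

A printing edge outside the true cycle leads to a dead end, because of the second run, and it is not reached from an initial state. So no other printing edge lies in its component. Thus after the contractions, every component of row $0$ of $F_z$ is a vertex, an edge, or a cycle reading a spelled boundary.

\subsection{The geometry of $X_m$}

Whenever a component of row $0$ is a cycle, we glue it to a new copy of $Q$ along a spelled boundary of a lift of the named $2$-cell. Call the image the \emph{seam}; it is connected and has at most $\mu$ edges. These copies of $Q$, and the components of row $0$ which are vertices or edges, are called \emph{cores}.

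Let $H$ be the labelled graph obtained by gluing all funnels, with their cores, to $E$. Let $\bar H$ be obtained from $H$ by contracting the cores. Both labellings are immersions: edges at a vertex of the rim are distinguished by their positions and by $u,v$, and edges elsewhere by their positions or letters.

Cone off all polygons and copies of $Q$ in $H$ and $\bar H$. Each component of a funnel, together with its core, becomes simply connected. So on each component, the fundamental group is in both cases that of $E$ modulo the cycles $C_z$ coming from the cycles of the graphs $\Pi_z$.

Let $\bar A$ be the group generated by the loops at $\bar o$, subject to the polygons. Let $A$ be generated by the loops at $o$, subject to the polygons and the labels of all closed walks in $Q$. The latter relations hold in $\Gamma_m$. Indeed, a spelled boundary is freely homotopic to some $C_z$ at $o$, the rectangles move $C_z$ to $\bar o$, and there it is null-homotopic. Write $V$ and $\bar V$ for the Cayley graphs of $A$ and $\bar A$.

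Call two consecutive edges of a polygon a \emph{corner} if neither is a letter and at least one is not a spoke. The only colour hidden by both is the colour $\kappa$ of the polygon. Together, their labels show the position of the polygon, $u$, $v$, $(1,u)y_\kappa$, $y_\kappa(1,v)^T$, and the rest of $y$. So they determine its boundary word. Any four consecutive edges of a polygon contain a corner.

In view of the properties of $Q$, both presentations therefore satisfy the graphical small cancellation condition $Gr'(1/6)$. Under this condition the defining graphs embed in the Cayley graph \cite{Gru}. Their images form cell structures on $V$ and $\bar V$, and the stabiliser of a copy of $Q$ is a conjugate of $\Gamma_{m+1}\le A$. We call these copies \emph{$Q$-cells}.

\begin{lemma}\label{lem:hull}
Let $Y$ be the preimage of a component of $H$ in the universal cover of its coned-off complex. Every label-preserving map $Y\to V$ is $p$-closed. The same holds for $\bar H$ and $\bar V$.
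\end{lemma}
\begin{proof}
A reduced walk of more than $p$ letters lies in a core isomorphic to $Q$, and this core maps onto the only cell containing the image of the walk. It remains to show that if two consecutive edges of $H$ read a corner of a polygon word $w$, then they are a corner of a polygon of $H$. That polygon then reads $w$.

This is clear if their common vertex is not in the rim, as they then lie in a single funnel. Otherwise take $y$ from this vertex and $u,v$ from $w$, and put $z=(u,v,y)$. The edge of $\Pi$ under the polygon belongs to $\Pi_z$: a test on $y$ is passed because one of the two edges lies in $E$, and a test on $u$ or $v$ is passed because $w$ is a polygon word. So $F_z$ contains the required polygon.
\end{proof}

By Lemma \ref{lem:sc} these maps are embeddings. We call them, and their images, \emph{hulls}. In particular, the fundamental groups of the coned-off components inject into $A$ and $\bar A$. By van Kampen's theorem they are the edge groups of a splitting of $\Gamma_m$ with vertex groups $A$ and $\bar A$.

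Hence $X_m$ consists of \emph{vertex spaces} isomorphic to $V$ or $\bar V$, joined by rungs in the pattern of the Bass--Serre tree. The rungs belonging to one edge of this tree match the rim vertices of a hull $Y$ with those of a hull $\bar Y$, and contracting the cores of $Y$ yields $\bar Y$. We call the union of $Y$, $\bar Y$, and these rungs a \emph{sheet}. Every edge and every cell lies in a sheet. Every rung lies in exactly one, and its inner vertices have degree $2$.

On a hull, let $d^*$ be the pseudometric in which letters have length $0$. Cores are at $d^*$-distance at least $h$ from the rim and from each other. The matrices in the labels were chosen for the sake of the next lemma.

\begin{lemma}\label{lem:overlap}
The intersection of two distinct hulls $Y,Y'$ has $d^*$-diameter at most $3N$.
\end{lemma}
\begin{proof}
The value of $y$ is constant on each hull; let $y,y'$ be the two values. If $y=y'$, then a common edge other than a letter has the same image in $H$ or $\bar H$ for both hulls, which forces $Y=Y'$. So in this case the connected graph $Y\cap Y'$ has only letters as edges. The same holds if $y$ and $y'$ differ outside the four matrices.

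Now let $\delta=y_\kappa-y'_\kappa\ne0$. Every common edge other than a letter hides $\kappa$. If its label shows $u$, then $(1,u)\delta=0$, and if it shows $v$, then $\delta(1,v)^T=0$. Each of these equations has at most one solution. So at most one label occurs in $Y\cap Y'$ for each position.

A geodesic between vertices of $Y\cap Y'$ lies in $Y\cap Y'$ by convexity. Outside the cores its positions therefore form a reduced walk through edges which hide $\kappa$. It cannot traverse an entire base, since the rest of that polygon would be a shortcut. Among the edges hiding $\kappa$, the inner vertices of bases have degree $2$. Deleting the bases leaves only trees of diameter at most $4$, and cores with pendant spokes. So the geodesic has at most $2N+4$ edges other than letters.
\end{proof}

A \emph{piece} is a sheet, a cell, or an edge of a vertex space.

\begin{lemma}\label{lem:isolated}
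The union of a finite staged family of pieces is $m$-isolated in $X_m$, provided that every sheet meets at most four stages.
\end{lemma}
\begin{proof}
Repeatedly add, as a new stage, all further sheets meeting the current union. This exhausts $X_m$. By transitivity it suffices to show that each union $\Omega$ in this sequence is $m$-isolated in the next one, $\Omega^+$.

Every sheet, and hence every cell, meets at most seven stages. As the vertex spaces are arranged in a tree, the members meeting a vertex space cut out a staged family in it; its first member comes from stage $0$ or from the sheet through which the vertex space is reached. So Lemma \ref{lem:staged} applies in each vertex space.

Let $\gamma$ be a path in $\Omega^+$ which is an excursion from $\Omega$, and suppose that it uses a rung of a sheet $S$. Then $S$ belongs to the last stage. Let $Y$ be its hull on the side of $\Omega$. Let $U$ consist of the vertices of $Y$ lying in members other than $S$, together with any core containing such a vertex. By Lemmas \ref{lem:staged} and \ref{lem:overlap}, $U$ has $d^*$-diameter at most $42N$. The rung lies in a subpath $\gamma'\subseteq S$ of $\gamma$ with ends $a,a'\in U$ and no inner vertex in $U$.

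Take an $a$--$a'$-path in $Y$ with at most $42N$ edges other than letters. If it misses the cores, then $d(a,a')\le42N$, while $|\gamma'|\ge J$. Otherwise it meets a single core and $|\gamma'|\ge h-42N$. If this core is a $Q$-cell and contains $a$ or $a'$, then that vertex is on the seam, so $d(a,a')\le42N+\mu$. In both cases $d(a,a')\le|\gamma'|/2m$.

The subpaths $\gamma'$ are edge-disjoint. Replacing them by geodesics gives a walk of length at most $|\gamma|$ in one vertex space, with at most $|\gamma|/2m$ edges in $\Omega$. In that vertex space $\Omega$ is $14p$-closed, hence $2m$-isolated. So the ends of $\gamma$ are at distance at most $|\gamma|/m$ in $\Omega$.
\end{proof}

In particular, every piece is $m$-isolated, and $X_m$ has girth larger than $m$.

\begin{lemma}\label{lem:relhyp}
The group $\Gamma_m$ is hyperbolic relative to $\Gamma_{m+1}$.
\end{lemma}
\begin{proof}
Cone off the cells of $V$. A loop of length $k$ in this complex corresponds to a closed walk in $V$ made of at most $k$ subwalks, each lying in a cell or an edge. By \eqref{eq:count} with $s=p$, it has a diagram with $O(k)$ arcs. Each arc has length at most $p$ or has the same cell on both sides. So the coned-off complex satisfies a linear isoperimetric inequality. Each of its edges lies in finitely many triangles, and therefore $A$ is hyperbolic relative to $\Gamma_{m+1}$ \cite{Bow}. Likewise, $\bar A$ is hyperbolic.

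An edge group acts cocompactly on the graph $Y^\circ$ obtained from its hull $Y$ by replacing each $Q$-cell by its seam. As hulls are convex, edge groups are undistorted in the vertex groups, and hence relatively quasiconvex \cite{Hru}.

Let $Y'$ be another hull in the same vertex space. A shortest chain of sheets joining the sheets of $Y$ and $Y'$ has convex union by Lemma \ref{lem:isolated}. So all geodesics from $Y$ to $Y'$ meet the intersection of $Y$ with the second sheet. By Lemma \ref{lem:overlap}, every bounded neighbourhood of $Y'$ thus meets $Y^\circ$ in a finite set.

It follows that two adjacent edges of the Bass--Serre tree have finite common stabiliser. Since every $Q$-cell lies in a hull and seams are finite, it also follows that edge groups have finite intersection with all parabolic subgroups of $A$. So the splitting is acylindrical and its edge groups are fully quasiconvex. By \cite[Theorem 0.1]{Dah}, the fundamental group of such a graph of relatively hyperbolic groups is hyperbolic relative to the parabolic subgroups of the vertex groups.
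\end{proof}

\subsection{The strategy}\label{sec:strategy}

A \emph{model} of $X_m$ of scale $n$ is obtained from some $X_m^\omega$, where $\omega$ has scale $n$, by attaching a finite tree at each vertex. For a subgraph $\Omega\subseteq X_m$ let $\Omega^\bullet$ consist of the spelled edges of $\Omega$, the balls of radius $n$ in $X_m^\omega$ about its vertices, and the trees attached to these.

If $\Omega$ is $m$-isolated in a subgraph $X'\subseteq X_m$, then $\Omega^\bullet$ is $m/5$-isolated in $X'^\bullet$. Indeed, a path which is an excursion traverses the middle thirds of $k\ge m$ edges. So it has length at least $kn$, while its ends are at distance at most $3nk/m+2n\le5nk/m$.

If $P$ is a $Q$-cell, then $P^\bullet$ is a model of $X_{m+1}$ of scale $n'=3Nmn$, for the composite spelling. From now on, guarding a subgraph $\Omega$, or taking a shadow on it, refers to $\Omega^\bullet$.

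\begin{lemma}\label{lem:strategy}
Consider the exact game on a model of $X_m$, where $m\ge160L$. Let $B$ be a finite set of vertices, and let $W\subseteq X_m$ be an edge or the boundary of a $2$-cell. Suppose that two cops keep the robber out of $W$. With seven more cops, they can continue to do so and ensure that he is caught or visits $B$ only finitely often.
\end{lemma}
\begin{proof}
Let $n$ be the scale, and let $D$ be the largest distance from a vertex of $B$ to $W^\bullet$. We use induction on $\lceil D/n\rceil$, for all $m$ simultaneously. The case $D=0$ is trivial.

Let $\Omega_0=W$ if $W$ is a piece. Otherwise $W$ is a rectangle or an edge of a rung, and we let $\Omega_0$ be the sheet containing it. Choose finitely many sheets covering $B$, together with shortest chains of sheets leading to them from $\Omega_0$. Stage them by the lengths of these chains, so that every sheet meets at most three stages. Add them to $\Omega_0$ one at a time in order of stage.

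When a sheet is about to be added, at most one of its cores meets the current union, by Lemmas \ref{lem:staged} and \ref{lem:overlap}. If this core is a $Q$-cell not yet contained in the union, then we add it first, as a temporary extra stage. By Lemma \ref{lem:isolated}, all resulting sets are $m$-isolated. The cops try to guard them in turn; once the last is guarded, the robber cannot visit $B$. If $\Omega_0=W$, they can start by (S2).

Suppose that $\Omega$ is guarded, and let $\Omega'=\Omega\cup P$ be the next set. Let $r'$ be the shadow of the robber on $\Omega'$. The shadow of $r'$ on $\Omega$ moves only at multiples of $2L$, since the real robber stays out of $\Omega$. So one cop can keep $r'$ out of $\Omega$ and relieve the old guard. Until it is caught, $r'$ is now a robber in $P^\bullet$. If $\Omega_0\ne W$, then there is also an initial step with $\Omega=\emptyset$ and $P=\Omega_0$, during which the two original cops keep their task.

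By (S1), it suffices to catch $r'$ or to make it visit the finite set
\[B'=\{x\mid d(x,W^\bullet)\le3D\}\]
only finitely often, since $r'\in B'$ whenever the robber is in $B$.

\emph{Descent.} Let $P'\subseteq P$ be a $Q$-cell not contained in $\Omega$. Its \emph{gate} is $P'\cap\Omega$ if $P'=P$, and its seam if $P$ is a sheet. By our choices, every path in $\Omega'$ which starts in $P'$ and leaves it, or reaches $\Omega\cup W$, meets the gate.

There is an edge or a boundary $W'$ of a $2$-cell in $X_{m+1}$ such that $W'^\bullet$, taken in the model $P'^\bullet$, contains the $n'/2$-neighbourhood of the gate. For a seam, take the boundary which it spells. Otherwise the gate has diameter at most $14p$ by Lemma \ref{lem:staged}, and we take any edge whose spelling meets it.

Suppose that at some moment $r'$ lies in $P'^\bullet$ and is kept out of $W'$ by at most two cops. Then all other cops can be released: until $r'$ is caught it stays in $P'^\bullet\setminus W'^\bullet$, so the real robber cannot enter $\Omega\cup W$. By convexity of $\Omega'^\bullet$, every vertex of $B'\cap P'^\bullet$ is within distance $D'=\max\{0,3D-n'/2\}$ of $W'^\bullet$. As $\lceil D'/n'\rceil<\lceil D/n\rceil$, the induction hypothesis finishes the step.

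If $P$ is a $Q$-cell, then one cop guards $W'$ by (S3), and we descend. So assume that $P$ is a sheet.

\emph{Searching a sheet.} Let $Y,\bar Y$ be the hulls of $P$, and let $\phi\colon Y\to\bar Y$ contract the cores. The graph $\bar Y$ is a union of polygons, and these form a cell structure on it. Using shortest chains of polygons as above, choose sets $\Theta_1\subseteq\dots\subseteq\Theta_l$ in $\bar Y$, growing by one polygon at a time. Make $\Theta_l$ so large that $\Theta_l$, $\phi^{-1}(\Theta_l)$, and the rungs between them cover $B'\cap P^\bullet$. Each $\Theta=\Theta_i$ is $14p$-closed by Lemma \ref{lem:staged}.

We claim that $\Theta$ is $m$-isolated in $P-\phi^{-1}(\Theta)$, and that $\phi^{-1}(\Theta)$ is $m$-isolated in $P-\Theta$. For the first claim, collapse the rungs and apply $\phi$. This turns an excursion from $\Theta$ into an excursion in $\bar Y$ which is no longer, and Lemma \ref{lem:sc} applies. For the second, contract only those cores of $Y$ which lie outside $\phi^{-1}(\Theta)$. The resulting graph inherits a cell structure in which $\phi^{-1}(\Theta)$ is $(14p+1)$-closed. Outside this set it is isomorphic to $\bar Y-\Theta$, so the same argument works.

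By (S1) and (S2), once $r'$ is kept out of $\Theta\cup\phi^{-1}(\Theta)$ in any way, two spare cops can therefore take over this task, one on each side.

Suppose that they have done so for $\Theta_{i-1}$. By (S3), two further cops can come to guard the new polygon in $\bar Y$ and its counterpart in $Y$. It remains to guard the core $P'$ meeting this counterpart, if there is one and it is new. For a vertex or an edge this is again possible by (S3).

If $P'$ is a $Q$-cell not contained in $\Omega$, let $r''$ be the shadow of $r'$ on $P'$, and let $W'$ be as above. If $W'$ is a polygon, we guard it against $r''$ by (S3). If it is a rectangle, we guard its two short sides. Then $r''$ is either trapped in one of its two rungs, where a third cop catches it, or kept out of $W'$. Now one more cop follows the trail of $r''$. If $r'$ is ever in $P'^\bullet$ before $r''$ is caught, then $r'=r''$ and we descend. Otherwise $r''$ is caught and $P'$ is guarded. A $Q$-cell contained in $\Omega$ is handled by (S2).

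At this point at most five cops keep $r'$ out of $\Theta_i\cup\phi^{-1}(\Theta_i)$, and two others take over. No more than seven cops are used at any time. Finally, when $i=l$, either $r'$ is trapped in a rung and is caught, or it never visits $B'$ again.
\end{proof}

The lemma only applies when $m$ is large compared to $L$. The capture radius takes care of the finitely many smaller scales.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma=\Gamma_{m_1}$ is finitely presented and quasi-isometric to $X=X_{m_1}$. Since $Q$-cells are isolated, $X$ contains for every $m>m_1$ a convex subgraph $Z=X_m^\omega$ on which $\Gamma_m$ acts cocompactly. Here $\omega$ is a composite of the spellings $\iota$. A shortest cycle of $Z$ is isometrically embedded and has length more than $m$. So $X$ is not hyperbolic, and $\scop(X)\ge2$ by \cite{AK,EGG}.

Ten cops choose $s_c=1$. Let $L$ be the robber's speed, and fix $m>m_1$ with $m\ge320L$. By Lemma \ref{lem:relhyp} and transitivity of relative hyperbolicity \cite[Corollary 1.14]{DS}, $\Gamma$ is hyperbolic relative to $\Gamma_m$. So attaching a horoball to each translate of $Z$ gives a hyperbolic graph in which the horoballs are uniformly quasiconvex \cite{GM}. Let $\hat d$ be its metric. On $X$, each of $d$ and $\hat d$ is bounded by a function of the other. All constants below are independent of the ball $B$ which the robber will choose.

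Follow $\hat d$-geodesics from the centre of $B$ to its vertices, one after another. Starting from the centre, build subgraphs $\Omega_0\subseteq\dots\subseteq\Omega_l$ of $X$ with $B\subseteq\Omega_l$ by adding each edge of $X$ which is traversed, and adding a whole translate of $Z$ when its horoball is entered.

Let $\Omega$ be one of these subgraphs or a translate of $Z$. Together with the horoballs over the translates used, it is uniformly quasiconvex. Let $\pi(x)$ be a $\hat d$-nearest point of $\Omega$ to $x\in X$. Then $d(x,\pi(x))$ is bounded in terms of $d(x,\Omega)$. Projections to quasiconvex sets in hyperbolic graphs are contracting, so there are $C$ and $\rho_0$ with
\begin{equation}\label{eq:contract}
d(\pi(x),\pi(y))\le C\qquad\text{whenever } d(x,\Omega)\ge\rho_0\text{ and }d(x,y)\le2LC.
\end{equation}
Splitting a geodesic at its first and last vertex within distance $\rho_0$ of $\Omega$, we deduce that $d(\pi(x),\pi(y))\le d(x,y)+C'$ for all $x,y$ and a constant $C'$.

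By \eqref{eq:contract}, while the robber keeps distance $\rho_0$ from $\Omega$, his projection, recorded every $2C$ rounds, moves with speed at most $1/2$. So a cop within a given distance of the projection can stay within bounded distance of it. For large $\rho$, this cop catches the robber as soon as he comes within distance $\rho_0$ of $\Omega$. We say that the cop \emph{watches} $\Omega$. If other cops keep the robber that far from $\Omega$, then a spare cop can catch up with the projection and watch $\Omega$.

Suppose that one cop watches $\Omega_i$. If the next step adds an edge, another cop stands on it. If it adds a translate $Z'$ of $Z$, record the projection to $Z'$ every $C'$ rounds. A virtual robber of speed $2L$ in $Z'$ can pass through these records, staying within bounded distance of the projection. The other nine cops guard an arbitrary edge of $X_m$ in $Z'$ and play against him by Lemma \ref{lem:strategy}, using a large neighbourhood of $\pi(B)$ as the finite set. If they never catch him, then the real robber visits $B$ only finitely often. If they do, then the successful cop watches $Z'$.

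In both cases a spare cop can now watch $\Omega_{i+1}$ and release the others. Once $\Omega_l$ is watched, the robber cannot visit $B$. The required $\rho$ does not depend on $B$, so $\scop(X)\le10$.
\end{proof}

\begin{remark}
We have not tried to minimise the number of cops, and we do not know the exact value of $\scop(\Gamma)$.
\end{remark}

\subsection{Polynomial isoperimetric inequalities}

Fix a constant $\lambda$. A \emph{surface in $G$} is a finite triangulated surface with a map $f$ from its vertices to $V(G)$ which sends adjacent vertices to vertices at distance at most $\lambda$. We say that $G$ satisfies a \emph{polynomial isoperimetric inequality} if, for some $\lambda$ and $e$, every cycle of length $n$ bounds a disc in $G$ with at most $n^e$ vertices.

\begin{theorem}\label{thm:poly}
If $G$ satisfies a polynomial isoperimetric inequality, then $\scop(G)\in\{1,\infty\}$.
\end{theorem}
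\begin{proof}
Assume that $G$ is not hyperbolic. We show that the robber beats any number $k$ of cops.

The \emph{spread} of a subgraph of a surface is the diameter of its image under $f$. A torus is \emph{$s$-wide} if all its non-contractible cycles have spread at least $s$. An annulus is $s$-wide if this also holds for all paths joining its boundary cycles. Let $a(s)$ be the least number of vertices of an $s$-wide torus in $G$.

Joining two copies of an $s$-wide annulus by bands of triangles along the boundaries gives an $s$-wide torus. Indeed, a cycle of spread less than $s$ misses one band and projects to a contractible walk in the annulus. So an $s$-wide annulus has at least $a(s)/2$ vertices.

A length space is hyperbolic if, for some $\sigma>10^7\delta$, its balls of radius $\sigma$ are $\delta$-hyperbolic and its fundamental group is normally generated by loops of diameter at most $10^{-5}\sigma$ \cite[Theorem A.1]{Cou}. Hence for every large $s$, the graph $G$ contains a geodesic triangle of perimeter $O(s)$ with a vertex on one side at distance more than $3s$ from the other two. Cut that side at distances $s$ and $2s$ from this vertex. This gives a closed walk made of four arcs, with opposite arcs at distance at least $s$. A shortest such walk is a cycle. Fill it with a disc, and join two copies of the disc by bands along two opposite arcs. We obtain an $s$-wide annulus, so $a(s)=O(s^e)$.

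Consequently there is $M$ such that $a(100ks)\le Ma(s)$ for arbitrarily large $s$. The robber chooses $s_r=128Ms_c$. Given $\rho$, he takes such an $s\ge\max\{\rho,s_c,\lambda\}$, and a $100ks$-wide torus $T$ with at most $Ma(s)$ vertices.

Call a disc in $T$ \emph{heavy} if it has at least $a(s)/2$ vertices and its boundary has spread at most $8s$. We claim that every vertex $x$ is interior to a heavy disc.

For $j\in\{1,3\}$ let $U_j(x)$ be the component containing $x$ of the subgraph induced by the vertices whose images are within distance $js$ of $f(x)$. The union of the triangles meeting $U_j(x)$ has spread at most $8s$, so it lifts to the plane. Its outer boundary bounds a disc $D_j(x)$ with $U_j(x)$ in its interior. The vertices of this boundary have images at distance in $(js,(j+1)s]$ from $f(x)$. So $D_1(x)$ is interior to $D_3(x)$, and paths across the annulus between them have spread more than $s$.

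If $D_3(x)$ is not heavy, then this annulus is not $s$-wide, so some cycle of spread less than $s$ surrounds $D_1(x)$. In that case take a maximal disc $D$ with $x$ in its interior and with boundary of spread less than $s$. Let $x'$ be a vertex of this boundary. The boundary lies in $U_1(x')$, so $D$ is interior to $D_1(x')$. By maximality of $D$, the disc $D_3(x')$ is heavy. This proves the claim.

Among the inclusion-maximal heavy discs, choose a maximal disjoint family. It has at most $2M$ members, and we mark the image of one boundary vertex of each. Two maximal heavy discs which meet have intersecting boundaries. For each vertex $x$ choose a maximal heavy disc $\Delta(x)$ with $x$ in its interior, and let $\psi(x)$ be the mark of a member meeting $\Delta(x)$. The image of the boundary of $\Delta(x)$ is within distance $16s$ of $\psi(x)$. If $x,x'$ are adjacent, then $\Delta(x)$ meets $\Delta(x')$, so $d(\psi(x),\psi(x'))\le32s$.

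Let $C$ be a set of at most $k$ vertices of $G$. The vertices of $T$ with image within distance $35s$ of $C$ induce components of spread at most $71ks$, which can therefore be covered by disjoint discs. So the other vertices contain a connected subgraph $T_C$ which carries closed walks in both standard generating classes of $\pi_1(T)$. Any two such subgraphs intersect.

For $x\in T_C$, the graph $T_C$ meets the boundary of $\Delta(x)$, so $d(\psi(x),C)>19s$. Call the vertices of $\psi(T_C)$ the \emph{havens} for $C$. There are at most $2M$ of them, and they are linked by geodesics of length at most $32s$. Hence every haven for $C$ is joined to a haven for any other set $C'$ by a path of length at most $64Ms$ at distance more than $3s$ from $C$.

Divide the game into phases of $\lfloor s/s_c\rfloor$ rounds. In one phase, each cop travels at most $s$, while the robber can travel $64Ms$. Let $C_i$ be the position of the cops at the start of phase $i\ge1$, and put $C_0=C_1$. The robber starts at a haven for $C_0$. In phase $i$ he follows a path as above from a haven for $C_{i-1}$ to a haven for $C_i$. During this phase the cops are within distance $2s$ of $C_{i-1}$, so he is not caught. He ends every phase at one of the finitely many marks, and thus wins for large $R$.
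\end{proof}

\begin{corollary}
A finitely presented group with polynomially bounded Dehn function has finite strong cop number if and only if it is hyperbolic. The assumption on the Dehn function cannot be dropped.
\end{corollary}
\begin{proof}
Triangulating van Kampen diagrams shows that the Cayley graph satisfies a polynomial isoperimetric inequality, so Theorem \ref{thm:poly} applies. The second statement is Theorem~\ref{thm:main}.
\end{proof}

\end{document}
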